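\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{main}[equation]{Main Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{ex}[equation]{Example}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\newcommand{\E}{\mathrm{E}}
\newcommand{\EO}{\mathrm{EO}}
\newcommand{\BP}{\mathrm{BP}}
\newcommand{\BU}{\mathrm{BU}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\Cp}{\mathrm{C}_p}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\mfrak}{\mathfrak{m}}
\newcommand{\sma}{\wedge}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\Aut}{Aut}
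\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}

\title{$\EO$-orientations by gluing Thom classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\EO$ be the homotopy fixed point spectrum of a group of order $p$ acting on a Morava $\E$-theory of height $(p-1)k$. A theorem of Bhattacharya and Chatham says that the sum of $p^{p^k-1}$ copies of a complex vector bundle is always $\EO$-orientable. We give a short proof, which builds Thom classes over the skeleta of $E\Cp$ by a Mayer--Vietoris argument. It shows that $p^e$ copies already suffice when $e\geq 1$ and $2^e\geq 3p^k-5$.
\end{abstract}

\maketitle

\section{Introduction}

An orientation of a rank $r$ complex vector bundle $\xi$ with respect to a ring spectrum $R$ is a class in $R^{2r}(\Th(\xi))$ whose restriction to every fibre is a unit. Such a class yields a Thom isomorphism. When $\xi$ has no orientation, a multiple $d\xi=\xi^{\oplus d}$ may still have one, and one can ask for a single $d$ that works for all $\xi$.

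\begin{ex}
For $\KU$ one can take $d=1$. For $\KO$ the Hopf bundle over $\CP^1$ rules this out, but $d=2$ works because $2\xi$ has a spin structure.
\end{ex}

The theory $\KO^\wedge_2=(\KU^\wedge_2)^{h\mathrm{C}_2}$ has relatives at every prime. Let $\Gamma$ be a formal group of height $(p-1)k$, with $k>0$, over a perfect field of characteristic $p$. Let $\E$ be its Morava $\E$-theory. Choose a subgroup $\Cp\subset\Aut(\Gamma)$ of order $p$ and put
\[ \EO=\E^{h\Cp}. \]
We give a new proof of the following theorem \cite[Main Theorem 1.5]{BC}, for all primes and all of these choices.

\begin{main}[Bhattacharya--Chatham]\label{main1}
For every complex vector bundle $\xi$, the bundle $p^{p^k-1}\xi$ is $\EO$-orientable.
\end{main}

Our argument gives more, with an exponent that grows only linearly in $k$.

\begin{main}\label{main2}
Let $e\geq 1$ satisfy $2^e\geq 3p^k-5$. For every complex vector bundle $\xi$, the bundle $p^e\xi$ is $\EO$-orientable.
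\end{main}

Main Theorem~\ref{main1} is the case $e=p^k-1$, since $2^j\geq 3j-2$ for every integer $j\geq 1$. For $p=5$ and $k=2$, the bound drops from $5^{24}$ to $5^7$.

An $\EO$-orientation amounts to an equivariant $\E$-Thom class over $E\Cp$. We construct one over larger and larger skeleta, in three steps.
\begin{enumerate}
\item The norm of an $\E$-Thom class of $\xi$ is a Thom class of $p\xi$ over the $(2p-3)$-skeleton (Lemma~\ref{start}).
\item Multiplying the bundle by $p$ doubles the range (Lemma~\ref{double}). If $u$ is a Thom class over a representation sphere, then two copies of a class $u^p-tu$ glue over the join of two copies of that sphere. The correction term $t$ exists because $p$ is a transfer (Proposition~\ref{transfer}).
\item A Thom class over the skeleton of dimension $2(p^{k+1}-2p+1)$ is enough (Corollary~\ref{descent}). This comes from the fact that $\Cp$ acts freely on $(\CP^{p^k})^{\sma p}$ away from the diagonal.
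\end{enumerate}
Apart from the existence of the action on $\E$, we use only standard facts about complex orientations, $\BP$, vector bundles, and spectra with a group action.

\begin{rmk}
The argument of \cite{BC} reduces to the tautological line bundle using a theorem of Segal. It computes the $\Cp$-action on the Morava $\mathrm{K}$-theory of $\CP^\infty$ through a Steenrod operation and lifts a free summand to $\E$-theory. It then realizes that summand with the relative Adams spectral sequence, passes to a finite projective space, and applies the Atiyah--Todd calculation of $J$-orders. None of these steps is needed here. The one shared ingredient is Lemma~\ref{formal}(a), which we prove below. We do not revisit the splitting of $\EO\sma\CP^\infty_+$ or the Tate spectrum studied in \cite{BC}.
\end{rmk}

\begin{rmk}
The optimal multiple is conjectured to be $p^k$ \cite[Conjecture 1.13]{BC}, and we do not prove this. That multiple is known to suffice when $k=1$ by Chatham \cite[Corollary 1.6]{Chatham}, and when $p=2$ by combining Kitchloo--Wilson \cite{KW} with Hahn--Shi \cite{HS}. For odd $p$ and $k\geq 2$, Main Theorem~\ref{main2} improves on the best bound we know of, which is Main Theorem~\ref{main1}; see also the summary in \cite{CHO}.
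\end{rmk}

\begin{rmk}
The closest earlier argument is that of Duan, Li and Shi \cite{DLS} at the prime $2$. They take powers of a normed Thom class until it survives past a horizontal vanishing line, which they obtain from Real orientations and slice differentials. Our outline is modelled on this, with step (3) in the role of the vanishing line.

The use of norms of bordism spectra, and of classes that vanish on geometric fixed points, comes from Hill, Hopkins and Ravenel \cite{HHR}. They have also announced differentials for $\EO$ at odd primes obtained from power operations \cite{Hill}. We recall related nilpotence bounds from unpublished work of Meier, Naumann and Noel, and we claim no priority for the bound in step (3). Step (2) is an elementary relative of the Mathew--Stojanoska comparison between units and additive classes in a stable range \cite{MS}.
\end{rmk}

\section{A brief review of equivariant cohomology}

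This section fixes notation, lists the formal properties of group actions that we use, and defines Thom classes over a $\Cp$-space.

\begin{notation}
The following conventions hold throughout.
\begin{itemize}
\item $G=\Cp$, with generator $\zeta$. We put $j=p^k-1$ and $\ell=2pj-2(p-1)$.
\item $\FF$ is the base field of $\Gamma$. The ring $\E_0$ is Noetherian and local with residue field $\FF$, and $\E_*=\E_0[\omega^{\pm1}]$ with $|\omega|=2$. The ideal of $\E_*$ generated by the maximal ideal of $\E_0$ is $\mfrak$.
\item By the Goerss--Hopkins--Miller theorem \cite{GH,Lurie}, $G$ acts on $\E$ as an $\mathbb{E}_\infty$-ring, inducing the Lubin--Tate action on the universal deformation of $\Gamma$.
\item $\lambda$ is a faithful complex character of $G$, and $\rho=\CC[G]$. When $p=2$, the real sign representation is $\sigma$.
\item $W_s$ is the $s$-skeleton of $EG=S(\infty\lambda)$ in the standard cell structure, which has one orbit of cells in each dimension. Thus $W_{2m-1}=S(m\lambda)$, and $W_s=S((s+1)\sigma)$ when $p=2$.
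\end{itemize}
\end{notation}

\subsection{Transfers and norms}

A $G$-spectrum means a spectrum with $G$-action in the Borel sense. Pointed spaces are identified with their suspension spectra, so all cohomology is reduced. Write $\E_G^i(Y)$ for the group of homotopy classes of $G$-maps $Y\to\Sigma^i\E$. This is $\EO^i(Y)$ when $G$ acts trivially on $Y$. The following facts are standard; see \cite[Chapter I]{NS} and \cite{BMMS}.

\begin{enumerate}
\item[(P1)] The restriction $\res\colon \E^*_G(Y)\to\E^*(Y)$ and the transfer $\tr\colon\E^*(Y)\to\E^*_G(Y)$ satisfy $\tr(c)\,y=\tr(c\res y)$. A $G$-map $Y\to\E$ that factors through an induced spectrum $G_+\sma Z$ is a transfer.

\item[(P2)] There is a natural map $Y_{hG}\to Y^{hG}$. It is an equivalence if $Y=Z\sma Q$, where $Q$ is a finite pointed $G$-CW complex that is free away from its base point.

\item[(P3)] Let $W$ be a $G$-CW complex and $V$ a virtual representation. A class in $\E^0_G(W_+\sma S^V)$ that restricts to a unit of $\E_*$ at every point of $W$ has an inverse in $\E^0_G(W_+\sma S^{-V})$. Indeed, multiplication by it is a pointwise equivalence of local systems of $\E$-modules.

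\item[(P4)] Let $Y^{\sma p}$ be the smash product of copies of $Y$ indexed by $G$, where $\zeta$ moves the $g$-th factor to the $\zeta g$-th place. The $\mathbb{E}_\infty$-structure gives a $G$-map $\mu\colon\E^{\sma p}\to\E$, which applies $g$ to the $g$-th factor and multiplies. It is natural in the $\mathbb{E}_\infty$-ring with $G$-action $\E$. The \emph{norm} of a nonequivariant map $y\colon Y\to\E$ is
\[ N(y)=\mu\circ y^{\sma p}\in\E^0_G(Y^{\sma p}). \]
The norm is multiplicative and $N(1)=1$. For $y\in\E_{2i}$ we have $N(y)\in \E^0_G(S^{i\rho})$ and $\res N(y)=\prod_{g}g(y)$.
\end{enumerate}

\subsection{Thom classes over a $G$-space}

Every complex bundle of rank $r$ is pulled back from $\BU(r)$. From now on, therefore, $\xi$ is the universal bundle over $\BU(r)$. Give $M_d=\Th(d\xi)$ the trivial action. The Thom isomorphism shows that $\E^*(M_d)$ is concentrated in even degrees. For a $G$-space $W$ put
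\[ A_d^*(W)=\E^*_G(M_d\sma W_+). \]
These are cohomology theories in $W$, with products $A^*_d\otimes A^*_{d'}\to A^*_{d+d'}$. The ring $\bigoplus_d A_d^0(W)$ is commutative, because permutations of the summands of $\xi\otimes\CC^d$ lie in the connected group $\mathrm{U}(d)$.

\begin{defn}
A \emph{Thom class of $d\xi$ over $W$} is a class $u\in A^0_d(W)$ whose nonequivariant restriction to the fibre $S^{2dr}$ over each point of $\BU(r)\times W$ is a unit in $\E_*$.
\end{defn}

We may work in degree zero because $\E$ is $2$-periodic. Products and pullbacks of Thom classes are Thom classes. If $W$ is connected, the condition need only be checked at one point.

\begin{lem}\label{parity}
For $m\geq 1$, every Thom class over $W_{2m-1}$ extends to one over $W_{2m}$.
\end{lem}

\begin{proof}
The obstruction lies in $\E^1_G(M_d\sma G_+\sma S^{2m})=\E^{1-2m}(M_d)=0$.
\end{proof}

\section{The \texorpdfstring{$\Cp$}{Cp}-action on Morava \texorpdfstring{$\E$}{E}-theory}

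Here we extract two facts from the formal group (Lemma~\ref{formal}) and turn each into a statement about $G$-spectra (Propositions~\ref{transfer} and~\ref{skeleton}).

Fix a homotopy ring map $\phi\colon\BP\to\E$. Let $x\in\E^2(\CP^\infty)$ be the resulting complex orientation and $F$ its formal group law. Write
\[ \zeta(x)=f(x)=x+\cdots\in\E_*[[x]], \]
and let $I\subset\E_*$ be the ideal generated by all elements $\zeta(y)-y$.

\begin{lem}\label{formal}
\textup{(a)} The coefficient of $x^{p^k}$ in $f$ is a unit. \textup{(b)} The ideal $I$ contains $p$.
\end{lem}

\begin{proof}
The group $G$ acts $\FF$-linearly on each line $\E_{2i}/\mfrak$, and hence trivially, as $\FF^\times$ has no element of order $p$. So $I\subset\mfrak$. Over $B=\E_*/I$ the action on coefficients is trivial, so $f$ is an automorphism of $F$ with $f^p=1$. Modulo $\mfrak$ it is a generator of $G\subset\Aut(\Gamma)$. In the ring $\End_B(F)$ put
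\[ h=f-1,\qquad \nu=1+f+\dots+f^{p-1}. \]
Then $\nu(h(x))=0$, and $h$ is nonzero modulo $\mfrak$.

We claim that $\nu=0$. If not, Krull's intersection theorem gives a largest $i$ such that all coefficients of $\nu$ lie in $\mfrak^iB$. Modulo $\mfrak^{i+1}B$, the lowest coefficient of $\nu(h(x))$ is the lowest nonzero coefficient of $\nu$ times a unit. This contradicts $\nu(h(x))=0$. The linear coefficient of $\nu$ is $p$, so (b) follows.

Since $f$ is a root of the $p$-th cyclotomic polynomial, $p$ is a unit multiple of $h^{p-1}$ in $\End_B(F)$. Now work modulo $\mfrak$. Orders of vanishing multiply under composition, and the $p$-series vanishes to order $p^{(p-1)k}$. Hence $h$ vanishes to order exactly $p^k$, and (a) follows from $f(x)=F(x,h(x))$.
\end{proof}

\subsection{The prime $p$ is a transfer}

\begin{prop}\label{transfer}
The element $p\in\pi_0\EO$ is a transfer. When $p=2$, the stable class $\epsilon$ of the map $-1\colon S^\sigma\to S^\sigma$ has image $-1$ in $\pi_0\EO$.
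\end{prop}

\begin{proof}
Let $y,y'\in\E_{2i}$. The $G$-spectrum $(S^{2i}\vee S^{2i})^{\sma p}$ is the wedge of two copies of $S^{i\rho}$ and an induced spectrum. By (P1), $N(y+y')\equiv N(y)+N(y')$ modulo transfers. Thus the norm is a ring homomorphism
\[ \overline{N}\colon \E_*\longrightarrow\bigoplus_{i\in\ZZ}\E^0_G(S^{i\rho})/\operatorname{im}(\tr). \]
As $G$ is abelian, $\zeta$ is a natural equivariant automorphism of every object with $G$-action. Naturality of $\mu$, and then of $\zeta$, gives
\begin{equation}\label{invariance}
N(\zeta y)=\zeta_{\E}\circ N(y)=N(y)\circ\zeta_{S^{i\rho}}=N(y).
\end{equation}
The last equality holds because the group $(S^1)^p$ of equivariant unitary automorphisms of $\rho$ is connected. So $\overline N$ kills $I$, and $p=\overline N(p)=0$ by Lemma~\ref{formal}(b).

If $p=2$, then $\zeta$ is the automorphism $[-1]$ of $\Gamma$. This lifts to the universal deformation, so it acts trivially on $\E_0$ and sends $\omega$ to $-\omega$. By \eqref{invariance}, $N(\omega)=N(-1)N(\omega)$, and (P3) gives $N(-1)=1$. The smash square of the reflection of $S^1$ is the map $-1$ on $S^{\mathbb{R}\oplus\sigma}$, whose stable class is $-\epsilon$. Hence $-\epsilon$ has image $N(-1)=1$.
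\end{proof}

\subsection{Descent from a finite skeleton}

\begin{prop}\label{skeleton}
There is a $G$-map $z\colon S^{j\rho}\to\E\sma (W_\ell)_+$ whose projection $\Delta\colon S^{j\rho}\to\E$ restricts to a unit in $\E_*$.
\end{prop}

\begin{proof}
Let $P=\CP^{p^k}$. Let $x_{\BP}\colon P\to\Sigma^2\BP$ be the standard orientation, and let $\beta\colon S^{2p^k}\to\BP\sma P$ be the element of the dual basis corresponding to $x_{\BP}^{p^k}$. Put $R=\BP^{\sma p}$ and consider the $G$-map
\[
\kappa\colon S^{p^k\rho}\xrightarrow{\ \beta^{\sma p}\ }R\sma P^{\sma p}
\xrightarrow{\ 1\sma(\zeta-1)\ }R\sma P^{\sma p}
\xrightarrow{\ 1\sma x_{\BP}^{\sma p}\ }R\sma R\sma S^{\rho}.
\]
We regard $\kappa$ as an element of $\pi_0Y^{hG}$, where $Y=S^{-j\rho}\sma R\sma R$. The product of two copies of $\mu\circ\phi^{\sma p}\colon R\to\E$ is a $G$-map $R\sma R\to\E$. Let $\Delta$ be the image of $\kappa$ under this map.

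\emph{The class $\res\Delta$ is a unit.} Write $b=\phi_*\beta\in\E_*(P)$. The $g$-th factor of $R$ maps to $\E$ by $g\phi$, and $\zeta$ shifts the factors of $P^{\sma p}$ by one place. Therefore
\[
\res\Delta=\prod_{g\in G}\langle \zeta g x,\,gb\rangle-\prod_{g\in G}\langle gx,\,gb\rangle
=\prod_{g\in G}g\langle f(x),b\rangle-\prod_{g\in G}g\langle x,b\rangle .
\]
Here $\langle x,b\rangle=0$, and $\langle f(x),b\rangle$ is a unit by Lemma~\ref{formal}(a).

\emph{The class $\kappa$ comes from $\pi_0Y_{hG}$.} The maps $\zeta$ and $1$ agree on the diagonal $P\subset P^{\sma p}$. So the stable $G$-map $\zeta-1$ factors through $Q=P^{\sma p}/P$. This is a finite $G$-complex, and it is free away from the base point because $p$ is prime. Thus $\kappa$ factors through $S^{-p^k\rho}\sma R\sma Q$, and (P2) applies.

\emph{Every class in $\pi_0Y_{hG}$ comes from $\pi_0(Y\sma (W_\ell)_+)_{hG}$.} It suffices to show that $\pi_0(Y\sma EG/W_\ell)_{hG}=0$. The skeletal filtration gives this group a filtration by subquotients of
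\[ H_i\bigl(BG,\,W_\ell/G;\ \pi_{2pj-i}(R\sma R)\bigr),\qquad i>\ell=2pj-(2p-2). \]
The only nonzero homotopy group of $R\sma R=\BP^{\sma 2p}$ below degree $2p-2$ is $\pi_0=\ZZ_{(p)}$. So only $i=2pj$ can contribute. The action on these coefficients is trivial, since $\rho$ is complex. As $2pj\geq\ell+2$, the group in question is $H_{2pj}(G;\ZZ_{(p)})$, which is zero.

By the naturality in (P2), $\kappa$ therefore lifts to a $G$-map $S^0\to Y\sma(W_\ell)_+$. Composing with $R\sma R\to\E$ gives $z$.
\end{proof}

\begin{cor}\label{descent}
If $d\xi$ has a Thom class over $W_\ell$, then $d\xi$ is $\EO$-orientable.
\end{cor}

\begin{proof}
Let $u$ be the Thom class. Its restriction over the base point of $\BU(r)$ is a class $u_0\in\E_G^{-2dr}((W_\ell)_+)$, which is invertible by (P3). So $u/u_0\in A_d^{2dr}(W_\ell)$ restricts to $1$ over the base point. Pair it with $z$ to form the $G$-map
\[
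M_d\sma S^{j\rho}\xrightarrow{\ 1\sma z\ }M_d\sma (W_\ell)_+\sma\E
\xrightarrow{\ (u/u_0)\sma 1\ }\Sigma^{2dr}\E\sma\E\longrightarrow\Sigma^{2dr}\E .
\]
On the fibre over the base point this is $\Delta$, which is also invertible by (P3). Multiplying by $\Delta^{-1}$ gives a class in $\E_G^{2dr}(M_d)=\EO^{2dr}(M_d)$ that restricts to $1$ on that fibre. As $\BU(r)$ is connected, it is an $\EO$-orientation.
\end{proof}

\section{An upper bound on the orientation order}

It remains to construct a Thom class over $W_\ell$. We begin with a small skeleton and then double its dimension repeatedly.

\subsection{A first Thom class}

\begin{lem}\label{start}
The bundle $p\xi$ has a Thom class over $W_{2p-3}$.
\end{lem}

\begin{proof}
Let $\tau\in\E^0(M_1)$ restrict to a unit on the fibres. Pull $N(\tau)$ back along the diagonal $\Th(\xi\otimes\rho)\to M_1^{\sma p}$. The result is a class in $\E^0_G(\Th(\xi\otimes\rho))$ that restricts to a unit on the fibres. It now suffices to find an isomorphism of $G$-vector bundles $W\times\rho\cong W\times\CC^p$ over $W=S((p-1)\lambda)$. Equivalently, we must trivialize the bundle defined by $\rho$ over $W/G$.

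Comparing characters gives
\[ p-\rho=(1-\lambda)(1-\lambda^2)\cdots(1-\lambda^{p-1}). \]
The space $W/G$ is covered by the $p-1$ open sets on which a given coordinate is nonzero, and $\lambda$ is trivial over each of them. So this product of $p-1$ classes vanishes in $K^0(W/G)$. A stably trivial complex bundle of rank $p$ over a complex of dimension less than $2p$ is trivial.
\end{proof}

\subsection{Doubling the skeleton}

\begin{lem}\label{double}
Suppose that $p$ and $s$ are both odd or both even. If $d\xi$ has a Thom class over $W_s$, then $pd\xi$ has a Thom class over $W_{2s+1}$.
\end{lem}

\begin{proof}
Write $W_s=S(V)$, where $V$ is a multiple of $\lambda$ if $p$ is odd, and an odd multiple of $\sigma$ if $p=2$. Then $W_{2s+1}=S(V\oplus V)$. Let $u$ be the given Thom class and $u'$ its pullback along the antipodal map. For odd $p$ we have $u'=u$, since $-1$ is homotopic to $1$ through complex scalars.

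Let subscripts $1$ and $2$ denote pullback along the two projections of $S(V)\times S(V)$. On the open set $\{w_1\neq -w_2\}$ the projections are equivariantly homotopic along shortest arcs, so $u_2-u_1$ vanishes there. Likewise $u_2-u_1'$ vanishes on $\{w_1\neq w_2\}$. These two sets cover, so
\begin{equation}\label{quadratic}
(u_2-u_1)(u_2-u_1')=0 .
\end{equation}

The cofibre sequence $S(V)_+\to S^0\to S^V$ gives, for each $a$, an exact sequence
\[ A_a^0(\mathrm{pt})\longrightarrow A^0_a(S(V))\xrightarrow{\ \delta\ }\E^1_G(M_a\sma S^V). \]
We use it to find $t\in A^0_{(p-1)d}(\mathrm{pt})$ such that
\[ v=u^p-tu \]
is a Thom class over $S(V)$ with $v_1=v_2$.

\emph{Suppose $p$ is odd.} Then $V$ has even dimension, so $\E^1(M_a\sma S^V)=0$. As $p$ is a transfer (Proposition~\ref{transfer}), (P1) shows that $p$ kills $\E^1_G(M_a\sma S^V)$. Hence $pu^{p-1}$ is the restriction of a class $t$ over the point, and $v=(1-p)u^p$ is a Thom class. By \eqref{quadratic} we have $(u_2-u_1)^2=0$, so
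\[ u_2^p=u_1^p+pu_1^{p-1}(u_2-u_1)=u_1^p+t(u_2-u_1). \]
This says that $v_1=v_2$.

\emph{Suppose $p=2$.} The map $-1$ on $S^V$ has stable class $\epsilon^{s+1}$, so Proposition~\ref{transfer} gives $\delta u'=-\delta u$. Hence $u+u'$ is the restriction of a class $t$ over the point, and $v=-uu'$ is a Thom class. Expanding \eqref{quadratic} gives
\[ 0=u_2^2-tu_2+u_1u_1'=v_2-v_1 . \]

Finally, $S(V\oplus V)$ is the union of two invariant open sets, each equivalent to $S(V)$. Their intersection is equivalent to $S(V)\times S(V)$, and its two inclusions correspond to the projections. By Mayer--Vietoris, $v$ extends over $S(V\oplus V)$. This sphere is connected, so the extension is a Thom class.
\end{proof}

\subsection{Proof of the main theorems}

\begin{proof}[Proof of Main Theorem~\ref{main2}]
The hypothesis is that $e\geq1$ and $2^e\geq 3j-2$. By Corollary~\ref{descent}, it suffices to find a Thom class of $p^e\xi$ over $W_s$ for some $s\geq\ell$.

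Let $p$ be odd. Lemma~\ref{start} and $e-1$ applications of Lemma~\ref{double} give a Thom class of $p^e\xi$ over $W_{2^e(p-1)-1}$. By Lemma~\ref{parity} it extends over $W_{2^e(p-1)}$. Since $3(p-1)\geq 2p$,
\[ 2^e(p-1)\geq(3j-2)(p-1)\geq 2pj-2(p-1)=\ell . \]

Let $p=2$. Lemmas~\ref{start} and~\ref{parity} give a Thom class of $2\xi$ over $W_2$. Alternating Lemmas~\ref{double} and~\ref{parity} replaces $s$ by $2s+2$ each time the bundle is doubled. So $2^e\xi$ has a Thom class over $W_{2^{e+1}-2}$. Here $\ell=4j-2$, so we need $2^e\geq 2j$. This follows from $e\geq 1$ if $j=1$, and from $2^e\geq 3j-2$ if $j\geq 2$.
\end{proof}

Taking $e=j=p^k-1$ proves Main Theorem~\ref{main1}.

\end{document}
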